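\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfis}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\laur}[1]{(\!(#1)\!)}
\newcommand{\To}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propdef}[thm]{Proposition-definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Taylor Formula for Invariants of Witt Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

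\maketitle

\begin{abstract}
  We give a short proof of Garrel's classification of the Witt invariants and
  mod 2 cohomological invariants of $I^n$. A Taylor formula shows that each of
  them is obtained from one universal invariant, with values in a localized
  polynomial ring, by applying a unique linear form.
\end{abstract}

\section*{Introduction}

The invariants of quadratic forms of a given dimension, and those of $n$-fold
Pfister forms, were determined by Serre in \cite{GMS}. For the power $I^n$ of the
fundamental ideal of the Witt ring, the answer is due to Garrel
\cite[theorem 4.9]{Gar}. Let $A$ be the Witt ring or mod 2 cohomology. Then every
invariant of $I^n$ with values in $A$ is, in exactly one way, a possibly infinite
combination of certain invariants $g_n^d$. Its coefficients are computed by two
shifting operators, which record the effect of adding or subtracting a Pfister
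form. The purpose of this note is to give a simpler proof of that theorem, in its
full filtered form and over any base field of characteristic not 2.

Garrel first extends Rost's divided square (see \cite[\S19]{Gari}) to divided
powers $f_n^d$, by deforming the exterior powers on the Grothendieck--Witt ring.
He then defines the $g_n^d$ recursively, proves by induction that almost all of
them vanish on a given form, and approximates an arbitrary invariant along the
filtration of $A$. Wittich \cite{Wit} carries this strategy over to Milnor--Witt
K-theory over a perfect field, and recovers from it the results of Garrel and
those of Vial \cite{Via} on Milnor K-theory. Totaro \cite{Tot} expresses
Marshall's divided powers in terms of exterior powers; these agree with the
$f_n^d$ when $-1$ is a square and $n\geq 2$.

Our proof keeps the generating series $\Theta(q)=\sum_d f_n^d(q)t^d$ in one piece.
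It exists because of a single identity between Pfister forms (theorem
\ref{thm_pi}), and it lies in the ring $B=A[t,(1+\{-1\}^nt)^{-1}]$. The $g_n^d$ are
its coordinates in a basis of $B$, so almost all of them vanish on each form for a
trivial reason (proposition-definition \ref{def_theta}). The main point is that
$B$ also \emph{acts} on invariants, with $t$ acting as a shifting operator, and
that translation by $q$ is multiplication by $\Theta(q)$ (proposition
\ref{prop_taylor}). Evaluating at $0$ yields the expansion of any invariant as an
exact finite identity (theorem \ref{thm_main}). No exterior powers, binomial
identities or passages to the limit are needed. No result of \cite{Gar} is used,
and the theorem of Serre on which the earlier proof rests is reproved in a few
lines (lemma \ref{lem_serre}).

Several ingredients are borrowed. The shifting operators, the joint treatment of
the two functors $A$, the substitution $t+2^{n-1}t^2$ and the Witt-valued
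Stiefel--Whitney map all appear in \cite{Gar}, whose notation we mostly keep. The
use of chain equivalence in theorem \ref{thm_pi} is the classical argument for
Stiefel--Whitney classes \cite{Mil}. Passing to complete fields is a standard
device from \cite{GMS}, and we claim no novelty for lemma \ref{lem_serre}. Writing
a translation as a series in a difference operator is the basic idea of the
calculus of finite differences (see \cite{RKO} and remark \ref{rem_gauss}).

\section*{Notations and classical facts}

We fix a field $k$ of characteristic not 2, and $K$, $L$ stand for extensions of
$k$. In the Witt ring $W(K)$ we put $\pfis{a}=1-\fdiag{a}$ and
$\pfis{a_1,\dots,a_n}=\pfis{a_1}\cdots\pfis{a_n}$. These products form the set
$\Pf_n(K)$, with $\Pf_0(K)=\{1\}$. For $n\geq 1$ they generate $I^n(K)$ as a group.
We have $\pfis{1}=0$, $\pfis{-1}=2$, and
\begin{equation}\label{eq_pfister}
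  \pfis{a}+\pfis{b}=\pfis{ab}+\pfis{a,b},\qquad
  \pfis{ab}\pfis{a,b}=0,\qquad \phi^2=2^n\phi\quad(\phi\in\Pf_n(K)).
\end{equation}
The first relation is seen by expanding, and the other two follow from
$\fdiag{a}\pfis{a}=-\pfis{a}$.

The letter $A$ denotes one of two functors to filtered commutative rings. Either
$A=W$ and $A^{\geq d}=I^d$, or $A=H=\bigoplus_i H^i(-,\mu_2)$ and
$A^{\geq d}=\bigoplus_{i\geq d}H^i(-,\mu_2)$. In both cases $A^{\geq d}=A$ for
$d\leq 0$. We write $\{a\}$ for $\pfis{a}$ if $A=W$, and for the class
$(a)\in H^1(K,\mu_2)$ if $A=H$. There are group morphisms
\[ e_m:I^m(K)\To A^{\geq m}(K),\qquad
   \pfis{a_1,\dots,a_m}\longmapsto\{a_1,\dots,a_m\}:=\{a_1\}\cdots\{a_m\}. \]
For $A=W$ they are the inclusions. For $A=H$ their existence is part of the Milnor
conjecture \cite{Voe,OVV}, and is presupposed by the statement of the theorem. One
checks on generators that $e_m(x)e_{m'}(y)=e_{m+m'}(xy)$. For $\phi\in\Pf_n(K)$ we
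abbreviate $e_n(\phi)$ to $\{\phi\}$.

An \emph{invariant over $K$} of a set-valued functor is a natural transformation
from it to $A$, on the category of all extensions of $K$ and all $K$-embeddings.
The invariants of $I^n$ over $K$ form an $A(K)$-module $M_K(n)$, filtered by the
submodules $M_K^{\geq d}(n)$ of those with values in $A^{\geq d}$. We omit the
index when $K=k$, and we usually leave scalar extensions implicit.

Besides the maps $e_m$, the proof uses two textbook facts.
\begin{itemize}
\item[(W)] Two isometric diagonal forms of dimension at least 2 are connected by a
  chain of moves, each replacing two entries $a,b$ by $a',b'$ with
  $\fdiag{a,b}\simeq\fdiag{a',b'}$ (Witt, see \cite[I.5.2]{Lam}).
\item[(S)] Each element of $A(K\laur{X})$ is $x+\{X\}y$ for a unique pair
  $x,y\in A(K)$. It lies in $A^{\geq d}$ if and only if $x\in A^{\geq d}(K)$ and
  $y\in A^{\geq d-1}(K)$.
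\end{itemize}
For $A=H$, fact (S) is in \cite[\S7]{GMS}. For $A=W$, the decomposition is
Springer's theorem \cite[VI.1]{Lam}. The claim on filtrations then follows from
$I(K\laur{X})=I(K)+\pfis{X}W(K)$ by taking powers, since $\pfis{X}^2=2\pfis{X}$.

\section{Divided powers}

\begin{thm}\label{thm_pi}
  For each $n\geq 1$ there is a morphism $\pi_n$ from the additive group $I^n(K)$
  to the multiplicative group $1+tW(K)[[t]]$ such that $\pi_n(\phi)=1+\phi t$ for
  all $\phi\in\Pf_n(K)$.
\end{thm}

\begin{proof}
  We argue by induction on $n$. Put
  $h(\fdiag{a_1,\dots,a_r})=\prod_i(1+\pfis{a_i}t)$. The elements
  $\pfis{a}+\pfis{b}=2-\fdiag{a,b}$ and $\pfis{a}\pfis{b}=1-\fdiag{a,b}+\fdiag{ab}$
  depend only on the isometry class of $\fdiag{a,b}$. By (W), $h$ is therefore well
  defined on isometry classes, and it extends to a group morphism on the
  Grothendieck--Witt ring $GW(K)$. Each $q\in I(K)$ has a unique lift
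  $\hat q\in GW(K)$ of dimension $0$, and we set $\pi_1(q)=h(-\hat q)$. The lift of
  $\pfis{a}$ is $\fdiag{1}-\fdiag{a}$, so $\pi_1(\pfis{a})=1+\pfis{a}t$.

  Assume that $\pi_n$ exists, and let $\phi=\pfis{a,b}\psi$ with
  $\psi\in\Pf_{n-1}(K)$. Put $\phi_x=\pfis{x}\psi\in\Pf_n(K)$. By
  \eqref{eq_pfister} we have $\phi_a+\phi_b=\phi_{ab}+\phi$,
  $\phi_a\phi_b=2^{n-1}\phi$ and $\phi_{ab}\phi=0$. Hence
  \[ (1+\phi_at)(1+\phi_bt)=(1+\phi_{ab}t)\bigl(1+\phi\cdot(t+2^{n-1}t^2)\bigr). \]
  As $\phi=\phi_a+\phi_b-\phi_{ab}$, this says that
  $\pi_n(\phi)=1+\phi\cdot(t+2^{n-1}t^2)$. The equation $\rho+2^{n-1}\rho^2=t$ has a
  solution $\rho\in t\Z[[t]]$, found one coefficient at a time. We obtain
  $\pi_{n+1}$ by restricting $\pi_n$ to $I^{n+1}(K)$ and applying the ring
  endomorphism $t\mapsto\rho$ of $W(K)[[t]]$.
\end{proof}

\section{The universal invariant}

From now on $n\geq 1$ is fixed. Inside $A(K)[[t]]$ we consider
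\[ c=\{-1\}^n,\qquad B(K)=A(K)\bigl[t,(1+ct)^{-1}\bigr],\qquad s=\frac{t}{1+ct}. \]
Thus $B(K)$ is the localization of $A(K)[t]$ at $1+ct$, and $t-s=cts$. For
$\phi\in\Pf_n(K)$, applying $e_{2n}$ to $\phi^2=2^n\phi$ gives
$\{\phi\}^2=c\{\phi\}$, and so
\begin{equation}\label{eq_inverse}
  (1+\{\phi\}t)(1-\{\phi\}s)=1+\{\phi\}(t-s-cts)=1.
\end{equation}
In particular $(1+ct)^{-1}=1-cs$, so $t$ and $s$ generate the $A(K)$-algebra
$B(K)$. We put
\[ u_{2m}=t^ms^m,\qquad u_{2m+1}=t^{m+1}s^m\qquad(m\in\N). \]
The relation $t-s=cts$ gives the multiplication table
\begin{equation}\label{eq_table}
  \begin{aligned}
    t\,u_{2m}&=u_{2m+1}, &\qquad t\,u_{2m+1}&=u_{2m+2}+c\,u_{2m+3},\\
    s\,u_{2m}&=u_{2m+1}-c\,u_{2m+2}, &\qquad s\,u_{2m+1}&=u_{2m+2}.
  \end{aligned}
\end{equation}

\begin{lem}\label{lem_basis}
  The family $(u_d)_{d\in\N}$ is a basis of the $A(K)$-module $B(K)$.
\end{lem}

\begin{proof}
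  It is free because $u_d\equiv t^d \pmod{t^{d+1}}$ in $A(K)[[t]]$. Its span
  contains $1$ and is stable under $t$ and $s$ by \eqref{eq_table}, so it is all of
  $B(K)$.
\end{proof}

\begin{propdef}\label{def_theta}
  There is a unique group morphism $\Theta:I^n(K)\to B(K)^\times$ such that
  \begin{equation}\label{eq_theta}
    \Theta(\phi)=1+\{\phi\}t,\qquad \Theta(-\phi)=1-\{\phi\}s
    \qquad(\phi\in\Pf_n(K)).
  \end{equation}
  We define $g_n^d(q)\in A(K)$ by the finite expansion
  $\Theta(q)=\sum_d g_n^d(q)\,u_d$. Then $g_n^d\in M^{\geq nd}(n)$.
\end{propdef}

\begin{proof}
  The series $\sum q_dt^d$ with $q_d\in I^{nd}(K)$ form a subring of $W(K)[[t]]$.
  It contains $1+\phi t$ and its inverse for all $\phi\in\Pf_n(K)$, hence the image
  of $\pi_n$. Composing $\pi_n$ with the ring morphism
  $\sum q_dt^d\mapsto\sum e_{nd}(q_d)t^d$, we get a group morphism
  $\Theta:I^n(K)\to A(K)[[t]]^\times$. It satisfies \eqref{eq_theta} by
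  \eqref{eq_inverse}. Since Pfister forms generate $I^n(K)$, it takes values in
  $B(K)^\times$, is unique, and commutes with field extensions. So the $g_n^d$ are
  invariants. Finally, \eqref{eq_table} shows that multiplication by either element
  in \eqref{eq_theta} preserves $\bigoplus_d A^{\geq nd}(K)\,u_d$. This group
  contains $1$, so it contains every $\Theta(q)$.
\end{proof}

\section{Shifts and translations}

The following lemma is a form of Serre's description of the invariants of square
classes and Pfister forms \cite{GMS}.

\begin{lem}\label{lem_serre}
  Let $r\geq 1$, and let $\beta$ be an invariant over $K$ of
  $L\mapsto(L^*/L^{*2})^r$ with values in $A^{\geq d}$. Assume that $\beta$
  vanishes whenever one of its arguments is $1$. Then there is a unique
  $y\in A(K)$ such that $\beta(a_1,\dots,a_r)=\{a_1,\dots,a_r\}\,y$ for all $L/K$
  and all $a_i\in L^*$. Moreover $y\in A^{\geq d-r}(K)$.
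\end{lem}

\begin{proof}
  Let $r=1$. By (S), $\beta(X)=x+\{X\}y$ in $A(K\laur{X})$ for unique
  $x,y\in A(K)$, and $y\in A^{\geq d-1}(K)$. Given $a\in L^*$, apply the
  $K$-embedding $K\laur{X}\to L\laur{Y}$, $X\mapsto aY^2$. As $aY^2$ and $a$ have
  the same square class, we find $\beta(a)=x+\{a\}y$ in $A(L\laur{Y})$, hence in
  $A(L)$ by (S). Taking $a=1$ gives $x=0$.

  For $r>1$, fix $a_1,\dots,a_{r-1}\in L^*$. The first case, applied over $L$,
  gives a unique $\beta'(a_1,\dots,a_{r-1})\in A(L)$ such that
  $\beta(a_1,\dots,a_{r-1},b)=\{b\}\beta'(a_1,\dots,a_{r-1})$ for all nonzero $b$ in
  all extensions of $L$, and it lies in $A^{\geq d-1}(L)$. By uniqueness, $\beta'$
  is an invariant over $K$ which vanishes whenever one of its arguments is $1$. We
  conclude by induction on $r$.
\end{proof}

\begin{propdef}\label{def_shift}
  For $\alpha\in M_K(n)$ there are unique $\alpha^+,\alpha^-\in M_K(n)$ such that
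  \begin{equation}\label{eq_shift}
    \alpha(q\pm\phi)=\alpha(q)\pm\{\phi\}\,\alpha^\pm(q)
  \end{equation}
  for all $L/K$, $q\in I^n(L)$ and $\phi\in\Pf_n(L)$. The \emph{shifting operators}
  $\alpha\mapsto\alpha^\pm$ are $A(K)$-linear, commute with the restriction maps
  $M_K(n)\to M_L(n)$, and send $M_K^{\geq d}(n)$ into $M_K^{\geq d-n}(n)$.
\end{propdef}

\begin{proof}
  For fixed $q\in I^n(L)$, apply lemma \ref{lem_serre} over $L$ to
  \[ (a_1,\dots,a_n)\longmapsto
     \pm\bigl(\alpha(q\pm\pfis{a_1,\dots,a_n})-\alpha(q)\bigr), \]
  and let $\alpha^\pm(q)$ be the resulting $y$. The lemma gives the statement on
  filtrations. The naturality of $\alpha^\pm$ and the other assertions follow from
  the uniqueness of $y$.
\end{proof}

For $q\in I^n(K)$, let $T_q$ be the \emph{translation} by $q$. This is the
$A(K)$-linear automorphism of $M_K(n)$ given by $(T_q\alpha)(q')=\alpha(q+q')$.

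\begin{prop}[Taylor formula]\label{prop_taylor}
  The $A(K)$-module structure of $M_K(n)$ extends to a $B(K)$-module structure,
  compatible with restriction, in which $t\alpha=\alpha^+$ and $s\alpha=\alpha^-$.
  For all $q\in I^n(K)$ and $\alpha\in M_K(n)$,
  \begin{equation}\label{eq_taylor}
    T_q\alpha=\Theta(q)\cdot\alpha.
  \end{equation}
\end{prop}

\begin{proof}
  Make $M_K(n)$ an $A(K)[t]$-module by $t\alpha=\alpha^+$. By \eqref{eq_shift},
  $1+\{\phi\}t$ acts as $T_\phi$ for every $\phi\in\Pf_n(K)$. Taking
  $\phi=\pfis{-1,\dots,-1}$, we see that $1+ct$ acts bijectively. The action
  therefore extends uniquely to the localization $B(K)$. The restriction maps are
  $A(K)[t]$-linear, hence $B(K)$-linear.

  Now $q\mapsto T_q$ and $q\mapsto(\text{multiplication by }\Theta(q))$ are two
  group morphisms from $I^n(K)$ to the automorphism group of $M_K(n)$. They agree
  on Pfister forms, so they are equal. In particular, over any $L/K$ we have
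  $T_{-\phi}\alpha=\alpha-\{\phi\}\,s\alpha$ for all $\phi\in\Pf_n(L)$. This is the
  property that defines $\alpha^-$, so $s\alpha=\alpha^-$.
\end{proof}

It follows that the two shifting operators commute. As in \cite{Gar}, we write
$\alpha^{[d]}$ for the result of applying $\lceil d/2\rceil$ positive shifts and
$\lfloor d/2\rfloor$ negative shifts to $\alpha$. In other words,
$\alpha^{[d]}=u_d\,\alpha$.

\section{The classification}

By lemma \ref{lem_basis}, an $A(k)$-linear form $\ell:B(k)\to A(k)$ amounts to an
arbitrary sequence $(\ell(u_d))_{d\in\N}$ in $A(k)$. It extends uniquely to an
$A(K)$-linear form $B(K)\to A(K)$, still written $\ell$, and it defines the
invariant
\[ \ell\circ\Theta=\sum_{d\in\N}\ell(u_d)\,g_n^d\in M(n), \]
the sum being finite at each $q$. By \eqref{eq_theta},
\begin{align*}
  \ell(\Theta(q+\phi))&=\ell(\Theta(q))+\{\phi\}\,\ell(t\,\Theta(q)),\\
  \ell(\Theta(q-\phi))&=\ell(\Theta(q))-\{\phi\}\,\ell(s\,\Theta(q)).
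\end{align*}
Comparing with \eqref{eq_shift}, we get
\begin{equation}\label{eq_dual}
  (\ell\circ\Theta)^+=\ell(t\,\cdot)\circ\Theta,\qquad
  (\ell\circ\Theta)^-=\ell(s\,\cdot)\circ\Theta.
\end{equation}
We first check that our $g_n^d$ are the invariants of \cite[definition 4.4]{Gar}.

\begin{prop}\label{prop_g}
  The family $(g_n^d)_{d\in\N}$ is characterized in $M(n)$ by $g_n^0=1$ and, for
  $d\geq 1$,
  \[ g_n^d(0)=0,\qquad (g_n^d)^-=g_n^{d-1}\ \text{ if $d$ is odd},\qquad
     (g_n^d)^+=g_n^{d-1}\ \text{ if $d$ is even}. \]
\end{prop}

\begin{proof}
  Every $\Theta(q)$ has constant term $1$, and $\Theta(0)=u_0$. This gives the first
  two conditions. Let $\ell_d$ be the $d$-th coordinate form, so that
  $g_n^d=\ell_d\circ\Theta$. The table \eqref{eq_table} shows that
  $\ell_d(s\,\cdot)=\ell_{d-1}$ for odd $d$ and $\ell_d(t\,\cdot)=\ell_{d-1}$ for
  even $d\geq 2$, and \eqref{eq_dual} gives the last two conditions. An invariant
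  killed by one of the shifting operators is fixed by translations by Pfister
  forms, hence constant. Uniqueness follows by induction on $d$.
\end{proof}

\begin{thm}[Garrel]\label{thm_main}
  Let $N(n)=A(k)^{\N}$, and let $N^{\geq m}(n)$ consist of the sequences $(a_d)$
  with $a_d\in A^{\geq m-nd}(k)$ for all $d$. The maps
  \begin{align*}
    F&:N(n)\To M(n), & (a_d)_{d\in\N}&\longmapsto\sum_{d\in\N}a_d\,g_n^d,\\
    G&:M(n)\To N(n), & \alpha&\longmapsto\bigl(\alpha^{[d]}(0)\bigr)_{d\in\N}
  \end{align*}
  are isomorphisms of filtered $A(k)$-modules, inverse to each other. The sum
  defining $F$ has finitely many nonzero terms at each $q\in I^n(K)$.
\end{thm}

\begin{proof}
  The last assertion holds by the definition of the $g_n^d$. Both maps are
  $A(k)$-linear. They preserve the filtrations because $g_n^d\in M^{\geq nd}(n)$ and
  each shift lowers the filtration by at most $n$.

  Let $\alpha\in M(n)$ and $q\in I^n(K)$. Evaluating \eqref{eq_taylor} at $0$ gives
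  \[ \alpha(q)=(\Theta(q)\cdot\alpha)(0)=\sum_d g_n^d(q)\,(u_d\,\alpha)(0)
     =\sum_d\alpha^{[d]}(0)\,g_n^d(q). \]
  So $F\circ G=\Id$. Conversely, let $\alpha=F((a_d))$, that is,
  $\alpha=\ell\circ\Theta$ with $\ell(u_d)=a_d$. Iterating \eqref{eq_dual} gives
  $\alpha^{[d]}(0)=\ell(u_d\,\Theta(0))=a_d$. So $G\circ F=\Id$.
\end{proof}

The proof is now complete. We end by recovering Garrel's statements about the
divided powers $f_n^d\in M^{\geq nd}(n)$, which are defined by
$\Theta(q)=\sum_d f_n^d(q)t^d$.

\begin{coro}
  For $\alpha\in M(n)$ there is a unique sequence $(b_d)$ in $A(k)$ such that, for
  all $K$ and all $q\in I^n(K)$, the series $\sum_d b_df_n^d(q)$ converges to
  $\alpha(q)$ in the topology of the filtration. It is given by
  $b_d=(t^d\alpha)(0)$.
\end{coro}

\begin{proof}
  Write $\alpha=\ell\circ\Theta$, so that $(t^d\alpha)(0)=\ell(t^d)$ by
  \eqref{eq_dual}. The element $\Theta(q)-\sum_{d<m}f_n^d(q)t^d$ lies in
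  $\bigoplus_d A^{\geq nd}(K)u_d$ by \eqref{eq_table}. It is divisible by $t^m$, so
  it only involves the $u_d$ with $d\geq m$, and $\ell$ maps it into
  $A^{\geq nm}(K)$. This proves convergence.

  For uniqueness we use that the filtration is separated (for $A=W$, this is the
  Arason--Pfister theorem \cite[X.5]{Lam}). Suppose that $\sum b_df_n^d$ converges
  to $0$ everywhere and that $b_j=0$ for $j<d$. Evaluating at a sum of $d$ Pfister
  forms gives $b_d\{\phi_1\}\cdots\{\phi_d\}=0$ over every extension. Hence $b_d=0$,
  trivially if $d=0$ and by lemma \ref{lem_serre} otherwise.
\end{proof}

\begin{rem}\label{rem_gauss}
  Let $d\geq 1$ and $m=\lfloor (d-1)/2\rfloor$. For $j<d$, the series $(1+ct)^mu_j$
  is a polynomial of degree at most $m+\lceil j/2\rceil<d$. So $g_n^d(q)$ is the
  coefficient of $t^d$ in $(1+ct)^m\Theta(q)=\Theta(q+2^nm)$, that is,
  \[ g_n^d(q)=f_n^d(q+2^nm)=\sum_{j=0}^m\binom{m}{j}c^jf_n^{d-j}(q). \]
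  This is the first formula of \cite[proposition 4.6]{Gar}. For $A=W$ and $K=\R$ we
  have $I^n(\R)=2^n\Z$ and $g_n^d(2^nx)=2^{nd}\binom{x+m}{d}$. The expansion in
  theorem \ref{thm_main} then becomes Gauss's forward interpolation formula, with
  nodes $0,1,-1,2,-2,\dots$
\end{rem}

\end{document}
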